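\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cs}{\mathcal S}
\newcommand{\cl}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A Jakobson theorem for weak folds]
{Non-uniform expansion in any dimension:\\ a Jakobson theorem for weak folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maps of the $d$-dimensional cube which fold each coordinate with
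critical order $1+\beta$ and then apply an expanding diffeomorphism. Finite
lattices of coupled unimodal maps are the main example. We assume neither an
invariant cone field nor a skew product structure. We show that, for small
$\beta$ and outside a set of parameters of measure at most
$\exp(-c\beta^{-1/3})$, such a map has finitely many ergodic absolutely
continuous invariant measures. These have $d$ positive Lyapunov exponents,
attract Lebesgue almost every point, and mix exponentially up to a period.
Hyperbolic times have positive frequency and the first of them has an
exponential tail. The main step is a bound on the recurrence to the critical
hypersurfaces which holds for every orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The consequences of non-uniform expansion are well understood in every
dimension. Hyperbolic times, introduced in \cite{Al}, yield absolutely
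continuous invariant measures when they occur with positive frequency
\cite{ABV}, or when the first of them is integrable \cite{AA}. Much less is
known about the prior question of which maps with critical points satisfy such
hypotheses.

There are two established ways of answering it. The first is the exclusion of
parameters, which goes back to Jakobson's theorem \cite{J,BC1}. It has been
carried out for rational maps \cite{Re}, contracting Lorenz attractors
\cite{Ro}, and attractors with one unstable direction \cite{BC2,WY}. It requires
the critical set to be finite or very thin, so that each critical orbit can be
kept away from it. The second way is due to Viana \cite{V}. It allows a critical
hypersurface, but relies on a direction whose expansion is known beforehand and
which dominates the others. It leads to the generic theory of partially
hyperbolic surface endomorphisms \cite{T}; see \cite{ACPP,GS} for other examples
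built on an invariant fibration. Recent results in higher dimension assume
partial hyperbolicity \cite{COSY}, an invariant volume \cite{An}, or information
on the Lyapunov exponents of Lebesgue typical points \cite{BB}.

The simplest multidimensional maps with critical points escape both methods.
They are the lattices of coupled unimodal maps, studied numerically since
\cite{K}. Their critical set is a union of hypersurfaces, and no choice of
parameters prevents its images from crossing it. No direction is protected from
the critical set either, and there are open sets of parameters with periodic
sinks. The rigorous theory of coupled map lattices, from \cite{BS} to \cite{KL},
rests on uniform expansion of the local map or on couplings which respect a
Markov structure.

In this work we prove a version of Jakobson's theorem for such systems, in any
dimension, when the order of the critical points is close to one. As far as we
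know, it is the first result on the abundance of absolutely continuous invariant
measures for maps with critical hypersurfaces that have no invariant cone field
or fibration.

\subsection*{Statement of results}
Fix integers $d\ge1$ and $r\ge2$. Let $X=[-1,1]^d$ and let $m$ be Lebesgue
measure. We use the Euclidean norm and write $x=(x^1,\dots,x^d)$.

\begin{Definition}
Let $F$ be a $C^r$ diffeomorphism of $\RR^d$ such that $F([0,1]^d)$ lies in the
interior of $X$, and whose inverse $G$ satisfies $\sup\|DG\|<\rho$ for some
$\rho<1$. For $0<\beta\le1$, the \emph{folded map of order $1+\beta$} associated
with $F$ is
\[
 f\colon X\to X,\qquad f(x)=F\big(|x^1|^{1+\beta},\dots,|x^d|^{1+\beta}\big).
\]
Its critical set $\cs$ is the union of the coordinate hyperplanes.
\end{Definition}

Our parameters are the coefficients of a small perturbation of $G$. Let $Y$ be
the closed ball around the origin of radius $R=(|G(0)|+1+\sqrt d)/(1-\rho)$. Fix
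a smooth function $0\le\chi\le1$ which equals $1$ on $[-1,1]^d$ and vanishes
outside $[-2,2]^d$. Put
\begin{equation}\label{e.family}
 G_t(y)=G(y)+\sum_{n\ge n_0}\ \sum_{q\in\rho^n\ZZ^d,\ |q|\le2R}
 \rho^{(r+1)n}\,\chi\big(\rho^{-n}(y-q)\big)\,t_{n,q}.
\end{equation}
Let $\PP$ be the probability under which the vectors $t_{n,q}$ are independent
and uniformly distributed in $[-1,1]^d$. The $C^r$ norm of $G_t-G$ is
$O(\rho^{n_0})$. We fix any $n_0$ so large that, for all $t$, the map $G_t$ is a
diffeomorphism, $|G_t-G|\le1$, $\|DG_t\|\le\rho_1$ for some fixed $\rho_1<\rho$,
and $G_t^{-1}([0,1]^d)$ lies in a fixed compact subset of the interior of $X$.
We denote by $f_{t,\beta}$ the folded map of order $1+\beta$ associated with
$G_t^{-1}$.

\begin{maintheorem}\label{t.main}
There are $c,\beta_0>0$ such that for every $0<\beta<\beta_0$ there is a set of
parameters $\Omega_\beta$ with
\[
 \PP(\Omega_\beta)\ge1-\exp(-c\beta^{-1/3})
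\]
for which the following holds. Let $t\in\Omega_\beta$ and $f=f_{t,\beta}$.
\begin{enumerate}
\item The map $f$ has finitely many ergodic absolutely continuous invariant
probability measures, and Lebesgue almost every point of $X$ is in the basin of
one of them.
\item For some $p\ge1$, each of these measures is an average of $f^p$-invariant
measures for which the correlations between H\"older and bounded observables
decay exponentially under $f^p$.
\item For every $f$-invariant probability measure, $\log\dist(x,\cs)$ is
integrable and all $d$ Lyapunov exponents are at least
$(1-\beta^{3/5})\log(1/\rho)$.
\end{enumerate}
\end{maintheorem}

The last item is a multidimensional form of the topological Collet--Eckmann
condition \cite{PRS}. In particular, all periodic orbits are uniformly
repelling. The limiting case $\beta=0$ is that of piecewise expanding maps,
where absolutely continuous invariant measures exist generically \cite{Co}. For
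$\beta>0$ sinks appear, as we shall see in Section~\ref{s.example}. Regarding
the order as the parameter, we obtain a statement of the classical form.

\begin{maincorollary}\label{c.density}
For $\PP$-almost every $t$, the conclusions of Theorem~\ref{t.main} hold for a
set of values of $\beta$ having $0$ as a one-sided Lebesgue density point.
\end{maincorollary}

We now recall the notion of hyperbolic time. Let $\dist_\delta(x,\cs)$ be equal
to $\dist(x,\cs)$ when this is at most $\delta$, and to $1$ otherwise. Folded
maps satisfy the non-degeneracy inequalities of \cite{ABV,AA} with exponent $1$,
so the constant $b$ of those papers can be taken equal to $1/5$.

\begin{Definition}
An integer $n\ge1$ is a \emph{$(\sigma,\delta)$-hyperbolic time} for $x$ if, for
all $1\le k\le n$,
\[
 \prod_{j=n-k}^{n-1}\|Df(f^j(x))^{-1}\|\le\sigma^k
 \quad\text{and}\quad
 \dist_\delta(f^{n-k}(x),\cs)\ge\sigma^{k/5}.
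\]
We write $h(x)$ for the first such time.
\end{Definition}

Both of the conditions compared in \cite{AA} hold for our maps.

\begin{maintheorem}\label{t.hyp}
Let $t\in\Omega_\beta$ and $\sigma=\sqrt\rho$. For some $\delta>0$, the Lebesgue
measure of the set of points with fewer than $n/2$ $(\sigma,\delta)$-hyperbolic
times in $\{1,\dots,n\}$ decays exponentially with $n$. Hence hyperbolic times
have frequency at least $1/2$ almost everywhere, and $m(\{h>n\})$ decays
exponentially.
\end{maintheorem}

These results come from the following estimate. Orbits may hit $\cs$ exactly,
and several times, which is why the logarithm has to be truncated.

\begin{maintheorem}\label{t.rec}
Let $t\in\Omega_\beta$. For every $x\in X$, every $n\ge1$ and every $\ell>0$,
\[
 \sum_{j=0}^{n-1}\min\big\{\log_\rho\dist(f^j(x),\cs),\,\ell\big\}
 \le\beta^{-2/5}(n+\ell).
\]
\end{maintheorem}

For rational maps an inequality of this kind is due to Denker, Przytycki and
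Urba\'nski \cite{DPU}, and its proof uses the finiteness of the critical set.
Here deep returns to $\cs$ occur at every scale, and we do not try to exclude
them. We show instead that, for most parameters, a return of depth $\ell$ forces
the next $\ell$ symbols of the itinerary to lie in an exponentially small
proportion of the available words. This remains true after conditioning on the
returns at smaller scales. The costs of the different scales therefore add up,
and their sum cannot exceed the entropy of the full shift. The estimate for a
single word is a transversality argument in the tradition of \cite{PS,T}. The
use of a Hilbert cube of perturbations, of discretized initial points, and of
reduction to shorter almost periodic orbits follows ideas of Kaloshin and Hunt
\cite{KH}.

We do not reach the quadratic case $\beta=1$, which remains open for $d\ge2$.
Our $\beta_0$ depends on the dimension, and the proof uses infinitely many
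parameters, so it does not apply to a prescribed finite-dimensional family. Some
restriction on the order should be needed for item (3), by the following
heuristic count. If the expansion is $e^\lambda$ in all directions, there are
about $e^{d\lambda n}$ orbits of period $n$. Each comes within $e^{-\gamma}$ of
$\cs$ with probability about $e^{-(1+\beta)\gamma}$, and ceases to be repelling
when $\beta\gamma\ge\lambda n$. So one expects non-repelling periodic orbits as
soon as $\beta>1/(d-1)$.

The plan of the paper is the following. In Section~\ref{s.chains} we introduce
chains of inverse branches and restate Theorem~\ref{t.rec} for them. In
Section~\ref{s.exclusion} we describe the parameters to be excluded, and in
Section~\ref{s.induction} we prove Theorem~\ref{t.rec} for the remaining ones.
Theorem~\ref{t.hyp} is proved in Section~\ref{s.hyp}, and Theorem~\ref{t.main}
and Corollary~\ref{c.density} in Section~\ref{s.measures}.
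Section~\ref{s.example} treats diffusively coupled unimodal maps.

\section{Chains of inverse branches}\label{s.chains}

From now on $\beta$ is as small as needed. The letters $C$ and $c$ denote
positive constants which do not depend on $\beta$ or $t$, and which may change
from line to line. We set
\[
 \Delta=\lceil\beta^{-1/3}\rceil,\qquad A=\beta^{-2/5},\qquad \kappa=\beta A.
\]
What matters in this choice is that $\Delta\to\infty$, $\Delta/A\to0$ and
$\kappa\Delta\to0$ as $\beta\to0$.

Let $\zeta\colon\RR^d\to\RR^d$ act on each coordinate by
$a\mapsto\operatorname{sign}(a)|a|^{1/(1+\beta)}$. A \emph{letter} is an element
$s\in\{-1,1\}^d$, acting on $\RR^d$ by coordinatewise multiplication. The
homeomorphisms
\[
 \psi_s(y)=s\,\zeta(G_t(y))
\]
extend the inverse branches of $f=f_{t,\beta}$ to the whole of $\RR^d$. They map
$Y$ into itself, because $|G_t|\le R-\sqrt d$ on $Y$ and
$|\zeta(u)|\le|u|+\sqrt d$.

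\begin{Definition}
A \emph{chain} of length $n$ with word $w=(w_0,\dots,w_{n-1})$ is a sequence
$x_0,\dots,x_n$ in $Y$ such that $x_i=\psi_{w_i}(x_{i+1})$ for $0\le i<n$. The
\emph{depth} of a point $y\in Y$ is
\[
 D(y)=\log_\rho\min\big\{1,|G_t(y)^1|,\dots,|G_t(y)^d|\big\}\in[0,\infty].
\]
\end{Definition}

A chain is determined by its word and its end point $x_n$, and both are
arbitrary. Every orbit segment of $f$ is a chain, and for $x\in X$ we have
\begin{equation}\label{e.depth}
 D(f(x))=(1+\beta)\log_\rho\dist(x,\cs).
\end{equation}
Note that $\rho^{D}$ is $1$-Lipschitz. Given a chain and $\ell>0$, we write
\[
 S_i(\ell)=\sum_{j=1}^i\min\{D(x_j),\ell\}.
\]

\begin{Lemma}\label{l.compare}
Let $x_0,\dots,x_n$ be a chain with word $w$. Let $x'_0,\dots,x'_n$ be points
such that, for $1\le i\le n$,
\[
 x'_{i-1}=w_{i-1}\,\zeta(u'_i)\quad\text{with}\quad
 |u'_i-G_t(x_i)|\le\rho_1|x_i-x'_i|+\eta_i.
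\]
Then for every $\ell>0$
\[
 |x_0-x'_0|\le\rho^{n-\beta S_n(\ell)}|x_n-x'_n|
 +C\sum_{i=1}^n\rho^{i-\beta S_i(\ell)}(\eta_i+\rho^\ell).
\]
\end{Lemma}

\begin{proof}
Put $\gamma=1/(1+\beta)$. For real numbers $a\ne b$ we have
\[
 |\zeta(a)-\zeta(b)|\le2^{1-\gamma}|a-b|\max\{|a|,|a-b|\}^{\gamma-1}.
\]
For equal signs this follows from $x^\gamma-y^\gamma\le x^{\gamma-1}(x-y)$,
valid for $x>y\ge0$. For opposite signs it follows from concavity. The right
hand side increases with $|a-b|$, so we may replace $|a-b|$ by
$|a-b|+\rho^\ell$. Since $1-\gamma\le\beta$, applying this to each coordinate
gives
\[
 |x_{i-1}-x'_{i-1}|\le2^\beta\rho^{-\beta\min\{D(x_i),\ell\}}
 \big(\rho_1|x_i-x'_i|+\eta_i+\sqrt d\,\rho^\ell\big).
\]
As $2^\beta\rho_1\le\rho$, the result follows by iteration.
\end{proof}

The lemma applies when $(x'_i)$ is a chain with the same word for another
parameter $t'$, with $\eta_i=|G_t(x_i)-G_{t'}(x_i)|$.

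We say that the parameter $t$ satisfies $R(\ell)$ if
\[
 S_n(\ell)\le A(n+\ell)\quad\text{for every $n$ and every chain of length $n$.}
\]
If $R(\ell)$ holds and $\eta_i\le\rho^\ell$ for all $i$, the conclusion of
Lemma~\ref{l.compare} gives
\begin{equation}\label{e.contract}
 |x_0-x'_0|\le C\rho^{-\kappa\ell}
 \big(\rho^{(1-\kappa)n}|x_n-x'_n|+\rho^\ell\big).
\end{equation}
We define $\Omega_\beta$ as the set of parameters satisfying $R(\ell)$ for all
$\ell>0$. This is a closed condition on $(t,\beta)$ for $\beta>0$. By
\eqref{e.depth}, the inequality in Theorem~\ref{t.rec} holds on $\Omega_\beta$.
The content of that theorem is therefore the next result.

\begin{Proposition}\label{p.main}
$\PP(\Omega_\beta)\ge1-e^{-c\Delta}$.
\end{Proposition}

\section{Exclusion of parameters}\label{s.exclusion}

The variables $t_{n,q}$ with a given $n$ form the \emph{layer} $n$. We put
$K=40(r+2)d$. To deal with depth $\ell$ we use the layer
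$n(\ell)=\lceil4\ell/K\rceil$. Its amplitude $a_\ell=\rho^{(r+1)n(\ell)}$ and
its number of bumps $N_\ell\le C\rho^{-dn(\ell)}$ satisfy
\begin{equation}\label{e.layer}
 N_\ell\,a_\ell^{-d}\le C\rho^{-\ell/10}.
\end{equation}
Two points are \emph{$\ell$-neighbors} if their distance is at most
$\rho^{\ell/K}$. In this section $\ell$ is always at least a fixed positive
multiple of $\Delta$. Thus $n(\ell)\ge n_0$, and two points in the support of
the same bump of the layer $n(\ell)$ are $\ell$-neighbors.

\begin{Remark}\label{r.fresh}
Fix all layers except $n(\ell)$. Suppose that a point $y\in Y$ is computed by
successive evaluations of $G_t$, and condition on the variables used in these
evaluations. If none of them took place at an $\ell$-neighbor of $y$, then the
variable of a bump which equals $1$ at $y$ has not been used. Hence the
conditional law of $G_t(y)$ has density at most $a_\ell^{-d}$, and that of each
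of its coordinates has density at most $a_\ell^{-1}$.
\end{Remark}

We begin with the probability that a given word produces a deep return. The
regularity needed for the estimate is made part of the event, and will be
verified in Section~\ref{s.induction}.

\begin{Definition}\label{d.resonant}
Let $w$ be a word of length $\ell$. Let $t|\ell$ be obtained from $t$ by setting
the layers $n>\ell$ to zero, and let $v_0,\dots,v_\ell$ be the chain for
$t|\ell$ with word $w$ and $v_\ell=0$. We say that $w$ is \emph{resonant} if,
with depths computed for $t|\ell$,
\begin{enumerate}
\item[(a)] $D(v_0)\ge\ell/2$;
\item[(b)] $S_i(\ell)\le2A(i+\ell)$ for $1\le i\le\ell$;
\item[(c)] no $v_i$ with $1\le i\le\ell/(2K\Delta)$ is an $\ell$-neighbor of
$v_0$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{l.trans}
There is an integer $T_0\ge K$, independent of $\beta$, with the following
property. A given word of length $\ell\ge T_0\Delta$ is resonant with
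probability at most $\rho^{\ell/4}$, conditionally on all layers other than
$n(\ell)$.
\end{Lemma}

\begin{proof}
We may assume that $t=t|\ell$. If $w$ is resonant, there are a bump of the layer
$n(\ell)$ which equals $1$ at $v_0$ and an index $j$ such that
$|G_t(v_0)^j|\le\rho^{\ell/2}$. Fix the bump and the index. Let $t$ and $t'$ be
two parameters with these properties which differ only in the $j$-th coordinate
of the variable of this bump. Let $\eta$ be $a_\ell$ times the absolute value of
the difference, and let $(v_i)$ and $(v'_i)$ be the two chains.

In Lemma~\ref{l.compare} we have $\eta_i\le\eta$ for all $i$, and $\eta_i=0$ for
$i\le\ell/(2K\Delta)$ by (c). For the other values of $i$, condition (b) gives
\[
 \beta S_i(\ell)\le2\kappa(1+2K\Delta)\,i\le i/2.
\]
Therefore, if $T_0$ is large enough,
\[
 |v_0-v'_0|\le C\eta\sum_{i>T_0/(2K)}\rho^{i/2}+C\rho^{(1-2\kappa)\ell}
 \le\frac\eta2+\rho^{\ell/2}.
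\]
Since the bump equals $1$ at $v_0$,
\[
 \eta=|G_t(v_0)^j-G_{t'}(v_0)^j|
 \le|G_t(v_0)^j|+|G_{t'}(v'_0)^j|+|v_0-v'_0|\le\frac\eta2+3\rho^{\ell/2}.
\]
So the coordinate in question is confined to an interval of length
$6\rho^{\ell/2}/a_\ell$. Summing over bumps and indices and using
\eqref{e.layer}, the probability is at most
$C\rho^{\ell/2-\ell/10}\le\rho^{\ell/4}$.
\end{proof}

The next step compares the different scales. Call \emph{levels} the integers
$k_j=2T_0\Delta K^j$, for $j\ge0$. A word whose length is a level $k$ is
\emph{marked} if it has a resonant subword of length $k/2$ starting at one of
its first $k/2$ positions. For each $i\le j$, a word of length $k_j$ splits into
consecutive \emph{blocks} of length $k_i$. Its \emph{score} is
\[
 \Gamma(w)=\sum_{i=0}^j k_i\cdot\#\{\text{marked blocks of $w$ of length $k_i$}\}.
\]

\begin{Lemma}\label{l.score}
With probability at least $1-e^{-c\Delta}$, both of the following hold:
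\begin{enumerate}
\item $\Gamma(w)\le Ck$ for every level $k$ and every word $w$ of length $k$;
\item no word made of $\Delta$ copies of a word of length at least $T_0$ is
resonant.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{l.trans}, the second item fails with probability at most
$\sum_{T\ge T_0}2^{dT}\rho^{\Delta T/4}$.

For the first item, let $\Gamma'(w)$ be the score of a word $w$ of length $k_j$
without the term $i=j$. Summing over all words of length $k_j$, put
\[
 Z_j=\sum_w\rho^{-\Gamma(w)/16}\quad\text{and}\quad
 Z'_j=\sum_w\rho^{-\Gamma'(w)/16}.
\]
Then $Z'_0=2^{dk_0}$ and $Z'_j=Z_{j-1}^K$ for $j\ge1$. For $j\ge1$ the numbers
$\Gamma'(w)$ depend only on the layers up to $k_{j-1}/2$, whereas
$n(k_j/2)=2k_{j-1}$. For $j=0$ they vanish. Conditionally on all these numbers,
Lemma~\ref{l.trans} shows that each word of length $k_j$ is marked with
probability at most $k_j\rho^{k_j/8}$. Hence the conditional expectation of
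$Z_j-Z'_j\ge0$ is at most $k_j\rho^{k_j/16}Z'_j$.

By Markov's inequality, $Z_j\le2Z'_j$ for all $j$, except with probability at
most $\sum_jk_j\rho^{k_j/16}$. In that case
\[
 \frac{\log_2Z_j}{k_j}\le d+\sum_{i\ge0}\frac1{k_i}\le d+1.
\]
Each term of $Z_j$ is then at most $2^{(d+1)k_j}$, which gives the first item.
\end{proof}

The score does not see how many deep returns a marked block contains. Two more
exclusions will take care of this. A chain of length $T\ge1$ is an
\emph{$\ell$-loop} if
\[
 D(x_0)\ge\ell\quad\text{and}\quad|x_0-x_T|\le\rho^\ell.
\]

\begin{Lemma}\label{l.short}
With probability at least $1-e^{-c\Delta}$, there is no $\Delta$-loop of length
at most $T_0$.
\end{Lemma}

\begin{proof}
Put $\ell_T=K^{T-T_0}\Delta$. If such a loop exists, there is a least $T\le T_0$
for which some chain $x_0,\dots,x_T$ is an $\ell_T$-loop. Let $w$ be its word
and write $\ell=\ell_T$. The point $G_t(x_T)$ is within $2\rho^\ell$ of a
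coordinate hyperplane. So it is within $C\rho^\ell$ of a point $z$ in a fixed
subset of the ball of radius $R-\sqrt d$ having at most $C\rho^{-(d-1)\ell}$
elements.

Define $x'_{T-1}=w_{T-1}\,\zeta(z)$ and $x'_i=\psi_{w_i}(x'_{i+1})$ for $i<T-1$.
Since $\beta T_0\Delta\le1$, Lemma~\ref{l.compare} gives
$|x_i-x'_i|\le C\rho^\ell$ for $i<T$. It follows that $D(x'_0)\ge\ell-C$ and
\begin{equation}\label{e.close}
 |G_t(x'_0)-z|\le C\rho^\ell.
\end{equation}
No $x'_i$ with $0<i<T$ is an $\ell$-neighbor of $x'_0$, since otherwise
$x'_0,\dots,x'_i$ would be an $\ell_i$-loop. For given $T$, $w$ and $z$,
Remark~\ref{r.fresh} shows that this fact and \eqref{e.close} hold together with
probability at most $C\rho^{d\ell}a_\ell^{-d}$. By \eqref{e.layer}, the sum over
$T$, $w$ and $z$ is at most $C\rho^{9\ell_1/10}$.
\end{proof}

For each integer $\ell\ge\Delta$, fix a $\rho^{2\ell}$-dense set
$Y_\ell\subset Y$ with at most $C\rho^{-2d\ell}$ points. A point $x_i$ of a
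chain is \emph{$\ell$-isolated} if no $x_j$ with $j>i$ is an $\ell$-neighbor of
it.

\begin{Lemma}\label{l.many}
There is an integer $Q$, independent of $\beta$, such that the following holds
with probability at least $1-e^{-c\Delta}$. For every integer $\ell\ge\Delta$,
every chain of length at most $\ell$ with end point in $Y_\ell$ has fewer than
$Q$ points which are $\ell$-isolated and have depth at least $\ell/2$.
\end{Lemma}

\begin{proof}
Fix $\ell$, the word, the end point and $Q$ indices. Compute the chain starting
from its end point. By Remark~\ref{r.fresh}, at each of these indices the
conditional probability of finding an $\ell$-isolated point of depth at least
$\ell/2$ is at most $C\rho^{\ell/2}/a_\ell\le\rho^{\ell/3}$. So the probability
of failure is at most
\[
 \sum_{\ell\ge\Delta}C(\ell+1)^{Q+1}\,2^{d\ell}\rho^{-2d\ell}\rho^{Q\ell/3},
\]
and it suffices to choose $Q$ with $2^d\rho^{Q/3-2d}<1$.
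\end{proof}

\section{Uniform recurrence for the remaining parameters}\label{s.induction}

Here we prove Proposition~\ref{p.main}. Fix a parameter $t$ for which the
conclusions of Lemmas~\ref{l.score}, \ref{l.short} and~\ref{l.many} hold. It is
enough to show that $t\in\Omega_\beta$.

Property $R(\ell)$ is trivial for $\ell\le A$. Throughout this section we assume
that it holds for all $\ell\le L$, where $L\ge A$, and we deduce it for all
$\ell\le2L$. No constant will depend on $L$.

\begin{Lemma}\label{l.resonant}
Let $w$ be a word of length $\ell$, with $T_0\Delta\le\ell\le L/2$. Assume that
there is no $\Delta T$-loop of length $T$, for any $T\le\ell/(2K\Delta)$. Assume
also that there are points $x_0,\dots,x_\ell\in Y$ such that $D(x_0)\ge\ell$ and
\[
 x_{i-1}=\psi_{w_{i-1}}(z_i)\quad\text{with}\quad|z_i-x_i|\le\rho^\ell,
 \qquad1\le i\le\ell.
\]
Then $w$ is resonant.
\end{Lemma}

\begin{proof}
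Let $(v_i)$ be as in Definition~\ref{d.resonant}, and let $(y_i)$ be the chain
for $t$ with word $w$ and $y_\ell=0$. We have
$|G_t-G_{t|\ell}|\le\rho^{2\ell}$. Applying \eqref{e.contract} with $2\ell$ in
place of $\ell$, we get $|y_i-v_i|\le C\rho^{2(1-\kappa)\ell}$. In particular
\[
 |y_i-v_i|\le\rho^\ell\quad\text{and}\quad
 |G_t(y_i)-G_{t|\ell}(v_i)|\le\rho^\ell.
\]
So the depths of $y_i$ and $v_i$, truncated at $\ell$, differ by at most a
constant. Condition (b) now follows from $R(\ell)$.

Next we apply \eqref{e.contract} to the chain $(y_i)$ and the points $(x_i)$.
This gives $|y_0-x_0|\le C\rho^{(1-2\kappa)\ell}$. Hence $y_0$ and $v_0$ both
have depth at least $\ell/2$, and (a) holds.

Finally, suppose that $v_T$ is an $\ell$-neighbor of $v_0$, with
$1\le T\le\ell/(2K\Delta)$. Then
\[
 |y_0-y_T|\le\rho^{\ell/K}+2\rho^\ell\le\rho^{\ell/(2K)}\le\rho^{\Delta T}.
\]
So $y_0,\dots,y_T$ is a $\Delta T$-loop, contrary to the assumption. This
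proves (c).
\end{proof}

\begin{Lemma}\label{l.loops}
If $\Delta T\le L/2$, there is no $\Delta T$-loop of length $T$.
\end{Lemma}

\begin{proof}
We use induction on $T$. For $T\le T_0$ this follows from Lemma~\ref{l.short}.
Let $T>T_0$ and suppose that $x_0,\dots,x_T$ is such a loop. Put $\ell=\Delta T$
and repeat its word $\Delta$ times. The points $x_{i\bmod T}$, for
$0\le i\le\ell$, satisfy the second assumption of Lemma~\ref{l.resonant}. The
first one holds by induction, since $\ell/(2K\Delta)<T$. So the repeated word is
resonant, which contradicts Lemma~\ref{l.score}.
\end{proof}

It follows that the first assumption of Lemma~\ref{l.resonant} always holds.

\begin{Lemma}\label{l.window}
Let $\ell$ be an integer with $T_0\Delta\le\ell\le L/2$. Among any $\ell$
consecutive points of a chain, at most $C\Delta$ have depth at least $\ell$.
\end{Lemma}

\begin{proof}
It suffices to show that a chain of length at most $\ell/(K\Delta)$ has fewer
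than $Q$ such points. Replace its end point by a nearest point of $Y_\ell$,
keeping the word. By \eqref{e.contract} with $2\ell$ in place of $\ell$, each
point moves by at most $\rho^\ell$. So the points in question still have depth
at least $\ell/2$. They are $\ell$-isolated in the new chain. Indeed, otherwise
we would have an $(\ell/K)$-loop of some length $T\le\ell/(K\Delta)$, which
Lemma~\ref{l.loops} forbids. Lemma~\ref{l.many} now gives the result.
\end{proof}

We can now complete the induction. Let $L<\ell\le2L$ and consider a chain of
length $n$ with word $w$. In what follows $k$ runs over the levels not exceeding
$L/2$; these include $k_0$, because $\Delta/A\to0$. Let $H_k$ be the set of
$1\le i\le n$ with $D(x_i)\ge k$. If $D(x_i)\ge k_0$, the largest $k$ with
$i\in H_k$ satisfies $4Kk\ge\min\{D(x_i),\ell\}$. Hence
\begin{equation}\label{e.levels}
 S_n(\ell)\le k_0n+4K\sum_kk\,\#H_k.
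\end{equation}
Let $H'_k=\{i\in H_k\colon i\le n-k\}$. By Lemma~\ref{l.window},
\begin{equation}\label{e.end}
 \sum_kk\,\#(H_k\setminus H'_k)\le C\Delta\sum_kk\le C\Delta\ell.
\end{equation}
By Lemma~\ref{l.resonant}, for each $i\in H'_k$ the subword of $w$ of length
$k/2$ starting at position $i$ is resonant.

Let $N$ be the least level with $N\ge n+\ell$, so that $N\le K(n+\ell)$. Choose
$a$ uniformly in $\{0,\dots,N-1\}$, and let $W_a$ be any word of length $KN$
containing $w$ from position $a$ on. For each $i\in H'_k$, the position $a+i$
lies in the first half of a block of length $k$ with probability $1/2$. When it
does, that block is marked. By Lemma~\ref{l.window}, each block arises in this
way from at most $C\Delta$ indices. So the expected number of marked blocks of
length $k$ is at least $\#H'_k/(C\Delta)$. Using Lemma~\ref{l.score},
\[
 \sum_kk\,\#H'_k\le C\Delta\max_a\Gamma(W_a)\le C\Delta(n+\ell).
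\]
Together with \eqref{e.levels} and \eqref{e.end}, this gives
\[
 S_n(\ell)\le C\Delta(n+\ell)\le A(n+\ell).
\]
This proves Proposition~\ref{p.main} and Theorem~\ref{t.rec}.

\section{Frequency and integrability of hyperbolic times}\label{s.hyp}

From now on $t\in\Omega_\beta$. We put $M=\lceil\beta^{-1/2}\rceil$, so that
$A/M\to0$ and $\beta M\to0$. The letter $\varepsilon$ denotes positive
quantities which depend only on $\beta$, tend to zero with it, and may change
from line to line. Constants $C_\beta$ may depend on $\beta$.

For $x\in X$ we write $x_i=f^i(x)$ and $D_i=D(x_{i+1})$. By \eqref{e.depth},
\begin{equation}\label{e.deriv}
 \|Df(x_i)^{-1}\|\le\rho^{1-\beta D_i}\quad\text{and}\quad
 |\det Df(x_i)|^{-1}\le\rho^{-d\beta D_i}|\det DG_t(x_{i+1})|.
\end{equation}

For a word $w$ of length $n$, let $X_w$ be the set of $x\in X$ such that $x_i$
lies in the closed orthant with signs $w_i$, for $0\le i<n$. On $X_w$ the map
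$f^n$ is inverted by $\psi_w=\psi_{w_0}\circ\dots\circ\psi_{w_{n-1}}$. We define
\[
 \omega(w)=\max_{x\in X_w}\prod_{i=1}^n|\det DG_t(x_i)|,
\]
with $\omega(w)=0$ if $X_w$ is empty. This weight is submultiplicative under
concatenation. Let $\cl$ be the transfer operator of $f$ on $L^1(X,m)$, given by
$\cl\varphi(y)=\sum_{f(x)=y}\varphi(x)/|\det Df(x)|$.

\begin{Lemma}\label{l.volume}
For every word $w$ of length $n\ge1$, both $\|\cl^n1_{X_w}\|_2$ and $m(X_w)$ are
at most $e^{\varepsilon(n+M)}\omega(w)$. Moreover, for every Lipschitz function
$\varphi\ge0$ on $\RR^d$,
\[
 \sum_{|w|=n}\omega(w)\max_{X_w}\varphi
 \le e^{\varepsilon(n+M)}\Big(\int_Y\varphi\,dm+\rho^{n/2}\Lip\varphi\Big).
\]
\end{Lemma}

\begin{proof}
For $y=f^n(x)$ with $x\in X_w$, let $D^*(y)=\max_{i<n}D_i$. Using
\eqref{e.deriv} and $R(\ell)$ with $\ell=D^*(y)$,
\[
 \cl^n1_{X_w}(y)\le\omega(w)\,\rho^{-d\kappa(n+D^*(y))}.
\]
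The set where $D^*\ge k$ is covered by the first $n$ images of the
$\rho^{k/2}$-neighborhood of $\cs$ in $X$. So its measure is at most
$\min\{C,C^n\rho^{k/2}\}$. Summing over $k$ gives
$\int\rho^{-2d\kappa D^*}dm\le Cn\rho^{-C\kappa n}$. This proves the bound in
$L^2$, and the bound on $m(X_w)=\|\cl^n1_{X_w}\|_1$ follows.

For the last statement put $\ell=\sqrt{A(n+M)}$, so that
$A\le\ell\le\varepsilon(n+M)$. For each nonempty $X_w$, take a point $x^w$
attaining the maximum in $\omega(w)$. Let $B_w$ be the image under $\psi_w$ of
the ball of radius $\rho^{2\ell}$ around $f^n(x^w)$. By \eqref{e.contract} with
$2\ell$ in place of $\ell$, every chain with word $w$ ending in this ball stays
within $\rho^\ell$ of the orbit of $x^w$. Each map $\psi_s^{-1}$ is $C^1$, and
its Jacobian at $z\in Y$ is at most
$e^\varepsilon/|\det DG_t(\psi_s^{-1}(z))|$. Therefore
\[
 m(B_w)\ge e^{-\varepsilon(n+M)}\omega(w).
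\]
By \eqref{e.contract} with $n$ in place of $\ell$, the diameter of $\psi_w(Y)$
is at most $C\rho^{n/2}$. So
$\max_{X_w}\varphi\le\varphi+C\rho^{n/2}\Lip\varphi$ on $B_w$.

It remains to see that a point $z_0$ belongs to at most $e^{\varepsilon(n+M)}$
of the sets $B_w$. If $z_0\in B_w$, the points $z_{i+1}=\psi_{w_i}^{-1}(z_i)$
form a chain, and $z_i$ is within $\rho^\ell$ of the orthant $w_i$. So $w_i$ is
determined by $z_i$, unless some coordinate of $z_i$ has absolute value at most
$\rho^\ell$. In that case $D(z_{i+1})\ge\ell$. By $R(\ell)$, this happens for at
most $A(n+\ell)/\ell\le2\ell$ indices. The words in question are thus the leaves
of a tree in which each branch splits at most $2\ell$ times, each time into at
most $2^d$ parts. Hence there are at most $2^{2d\ell}$ of them.
\end{proof}

We say that a time $n$ is \emph{covered} for $x$ if there is $0\le i<n$ with
$D_i\ge M$ and $n-i<10D_i$.

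\begin{Lemma}\label{l.uncovered}
A time $n\ge1$ which is not covered is a $(\sqrt\rho,\rho^M)$-hyperbolic time.
\end{Lemma}

\begin{proof}
Let $1\le k\le n$. If $\dist(x_{n-k},\cs)\le\rho^M$, then $D_{n-k}\ge M$, and so
$D_{n-k}\le k/10$. By \eqref{e.depth}, $\dist(x_{n-k},\cs)\ge\rho^{k/10}$.
Furthermore, each $D_i$ with $n-k\le i<n$ is at most $\max\{M,k\}$. By $R(k)$,
their sum is at most $(M+2A)k$. Since $\beta(M+2A)\le1/2$, the condition on the
derivative follows from \eqref{e.deriv}.
\end{proof}

We now prove Theorem~\ref{t.hyp}. Let $n$ be large, and let $E_n$ be the set of
points for which at least $n/2$ of the times $1,\dots,n$ are covered. Take
$x\in E_n\cap X_w$. The covered times lie in the intervals of integers
\[
 J_i=\{j\colon i<j\le\min\{n,i+10D_i\}\},\qquad D_i\ge M.
\]
Some pairwise disjoint subfamily of these intervals has total cardinality at
least $n/4$. For its members put $l_i=\lfloor\#J_i/10\rfloor\le D_i$. Only an
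interval containing $n$ can have $l_i<M$, and in that case we discard it. We
obtain disjoint subwords of $w$, starting at the positions $i$ and of lengths
$l_i\ge M$, with $\sum l_i\ge n/50$. The cylinder of each of them contains
$x_i$, and so meets the $\rho^{l_i/2}$-neighborhood of $\cs$.

For $l\ge M$, apply Lemma~\ref{l.volume} to
$\varphi=\max\{0,2-\rho^{-l/4}\dist(\cdot,\cs)\}$. It shows that the words of
length $l$ whose cylinder meets the $\rho^{l/2}$-neighborhood of $\cs$ have
total weight at most
\[
 Ce^{\varepsilon(l+M)}\rho^{l/4}\le\rho^{l/8}.
\]
Applied to $\varphi=1$, it shows that all words of any length $l$ have total
weight at most $e^{\varepsilon(l+M)}$.

There are at most $n/M$ chosen subwords. Hence they leave at most $n/M+1$ gaps,
and their positions can be chosen in at most $e^{\varepsilon n}$ ways. By
submultiplicativity and the bound on $m(X_w)$,
\[
 m(E_n)\le e^{\varepsilon(n+M)}\rho^{n/400}\le C_\beta\,\rho^{n/800}.
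\]
Theorem~\ref{t.hyp} follows from this, Lemma~\ref{l.uncovered} and the
Borel--Cantelli lemma.

\section{Invariant measures and decay of correlations}\label{s.measures}

Item (3) of Theorem~\ref{t.main} is now immediate. If $\mu$ is an invariant
probability measure, integrating $R(\ell)$ and letting $n\to\infty$ gives
$\int\min\{D_0,\ell\}\,d\mu\le A$. Hence $\int D_0\,d\mu\le A$. By
\eqref{e.deriv},
\[
 \int\log\|Df^{-1}\|\,d\mu\le(1-\kappa)\log\rho.
\]
Applied to the ergodic components of $\mu$, this gives the bound on the
exponents, since $\kappa=\beta^{3/5}$.

For the other two items we study $\cl$ directly. Functions on $X$ are extended
by zero. We write $\Lip_0$ for the Lipschitz functions on $\RR^d$ which vanish
outside $X$, and $\tau_v\varphi=\varphi(\cdot+v)$. By Lemma~\ref{l.volume}, for
$\varphi\in\Lip_0$ and $n\ge0$,
\begin{equation}\label{e.L2}
 \|\cl^n\varphi\|_2\le C_\beta e^{\varepsilon n}
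 \big(\|\varphi\|_1+\rho^{n/2}\Lip\varphi\big).
\end{equation}

\begin{Lemma}\label{l.shift}
For $\varphi\in\Lip_0$, $n\ge0$ and $v\in\RR^d$,
\[
 \|\tau_v\cl^n\varphi-\cl^n\varphi\|_1\le C_\beta e^{\varepsilon n}|v|^{1/16}
 \big(\|\varphi\|_1+\rho^{n/16}\Lip\varphi\big).
\]
\end{Lemma}

\begin{proof}
We may assume that $\varphi\ge0$, $n\ge1$ and $|v|=\rho^\ell$ with $\ell$ large.
The left hand side is twice the integral of the positive part of
$\cl^n\varphi-\tau_v\cl^n\varphi$. Call $x\in X$ \emph{good} if
$D_i\le(n-i+\ell)/4$ for all $0\le i<n$.

Let $x\in X_w$ be good, and let $(x'_i)$ be the chain with word $w$ ending at
$x_n+v$. By \eqref{e.contract} with $n-i+\ell$ in place of $\ell$,
\[
 |x_i-x'_i|\le C\rho^{3(n-i+\ell)/4}.
\]
Thus each coordinate of $G_t(x'_{i+1})$ equals the corresponding coordinate of
$G_t(x_{i+1})$ multiplied by $1+O(\rho^{(n-i+\ell)/2})$. In particular it is
positive. So $(x'_i)$ is an orbit of $f$, extended to $\RR^d$ by its formula,
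with the same itinerary as $x$. The ratio of the Jacobians of $f^n$ at $x$ and
at $x'_0$ is $1+O(\rho^{\ell/2})$. Therefore
\[
 \frac{\varphi(x)}{|\det Df^n(x)|}-\frac{\varphi(x'_0)}{|\det Df^n(x'_0)|}
 \le C\rho^{\ell/2}\,\frac{\varphi(x)+\rho^{n/2}\Lip\varphi}{|\det Df^n(x)|}.
\]
The two terms on the left are the contributions of the word $w$ to
$\cl^n\varphi$ at $x_n$ and at $x_n+v$. Changing variables, we see that good
points contribute at most
$C\rho^{\ell/2}(\|\varphi\|_1+\rho^{n/2}\Lip\varphi)$ to the integral.

The other points contribute at most the integral of $\varphi$ over them. Each of
them has $\dist(x_i,\cs)\le\rho^{(n-i+\ell)/8}$ for some $i<n$. By the
Cauchy--Schwarz inequality, their contribution is at most
\[
 C\sum_{i=0}^{n-1}\rho^{(n-i+\ell)/16}\|\cl^i\varphi\|_2,
\]
and \eqref{e.L2} completes the proof.
\end{proof}

Consider the norm
\[
 \|g\|_*=\|g\|_1+\sup_{v\ne0}|v|^{-1/32}\|\tau_vg-g\|_1.
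\]
Its closed balls are compact in $L^1(X,m)$, by the Fr\'echet--Kolmogorov
theorem. The next estimate replaces the Lasota--Yorke inequality. Regularity at
a small scale is recovered by looking sufficiently far into the past.

\begin{Lemma}\label{l.LY}
There are $c_0>0$ and $B=B(\beta)$ with the following property. Let
$\varphi\in\Lip_0$, $p\ge1$, and let either $g_j=\cl^j\varphi$ or
$g_j=\cl^{j+p}\varphi-\cl^j\varphi$. Then for all $0<\lambda\le c_0$ and $n\ge0$,
\[
 \max_{j\le n}e^{\lambda j}\|g_j\|_*
 \le B\max_{j\le n}e^{\lambda j}\|g_j\|_1+C_{\beta,p}\Lip\varphi.
\]
\end{Lemma}

\begin{proof}
Given a small $v$, put $k=\lceil32(d+1)\log_\rho|v|\rceil$, so that
$\rho^{k/16}\le|v|^{2(d+1)}$. Since $\varepsilon$ is small, there are
$c_0,v_0>0$ such that $4e^{\varepsilon k}|v|^{1/32}\le e^{-c_0k}$ whenever
$|v|\le v_0$. We also require the $v_0$-neighborhood of $f(X)$ to lie in $X$.
Write $I=|v|^{-1/32}\|\tau_vg_j-g_j\|_1$.

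If $|v|>v_0$, then $I\le C\|g_j\|_1$. If $|v|\le v_0$ and $k\ge j$, then
Lemma~\ref{l.shift} gives $I\le C_{\beta,p}e^{-c_0j}\Lip\varphi$.

If $|v|\le v_0$ and $k<j$, let $\tilde g\in\Lip_0$ be a mollification of
$g_{j-k}$ at scale $|v|^2$. It satisfies $\|\tilde g\|_1\le\|g_{j-k}\|_1$ and
\[
 \Lip\tilde g\le C|v|^{-2(d+1)}\|g_{j-k}\|_1,\qquad
 \|\tilde g-g_{j-k}\|_1\le|v|^{1/16}\|g_{j-k}\|_*.
\]
We apply Lemma~\ref{l.shift} to $\cl^k\tilde g$ and use that $\cl$ does not
increase the $L^1$ norm. This gives
\[
 I\le e^{-c_0k}\Big(\frac12\|g_{j-k}\|_*+C_\beta\|g_{j-k}\|_1\Big).
\]

Let $U$ be the left hand side in the statement, which is finite by
Lemma~\ref{l.shift}. The three cases together show that
\[
 U\le\frac U2+C_\beta\max_{j\le n}e^{\lambda j}\|g_j\|_1+C_{\beta,p}\Lip\varphi,
\]
and the result follows.
\end{proof}

Taking $g_j=\cl^j\varphi$, we get
$\limsup_n\|\cl^n\varphi\|_*\le B\|\varphi\|_1$. Since $\Lip_0$ is dense in
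$L^1(X,m)$, the iterates of every probability density converge in $L^1$ to the
compact set $\{\|g\|_*\le2B\}$.

We now use the theorem of Lasota, Li and Yorke \cite{LLY}. It states that if the
iterates of all probability densities under a Markov operator $\cl$ converge to
one compact subset of $L^1$, then there are probability densities
$\varphi_1,\dots,\varphi_q$ with disjoint supports, permuted by $\cl$, and a
bounded projection $\Pi$ onto their span, such that
\[
 \|\cl^n(\varphi-\Pi\varphi)\|_1\to0\quad\text{for all }\varphi\in L^1.
\]
Let $p$ be the order of the permutation. Each $\varphi_i$ is fixed by $\cl^p$,
so $\|\varphi_i\|_*\le2B$.

To obtain a rate, consider the closed subspace $\mathcal N$ of those $g\in L^1$
with $\|\cl^ng\|_1\to0$. The convergence is uniform on compact subsets of
$\mathcal N$. So there is $N$ such that
\[
 \|\cl^Ng\|_1\le\frac1{4B}\|g\|_*\quad\text{for all }g\in\mathcal N.
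\]
Choose $0<\lambda\le c_0$ with $e^{\lambda N}\le2$. For $\varphi\in\Lip_0$, the
functions $g_j=\cl^{j+p}\varphi-\cl^j\varphi$ belong to $\mathcal N$. Hence
\[
 \max_{j\le n}e^{\lambda j}\|g_j\|_1
 \le2\|g_0\|_1+\frac1{2B}\max_{j\le n}e^{\lambda j}\|g_j\|_*.
\]
Combining this with Lemma~\ref{l.LY}, we get
$\|g_j\|_*\le C_{\beta,p}e^{-\lambda j}\Lip\varphi$. Summing over multiples of
$p$, we obtain a constant $C_f$, depending on the map, such that
\begin{equation}\label{e.rate}
 \|\cl^{pn}\varphi-\Pi\varphi\|_1\le C_fe^{-\lambda pn}\Lip\varphi.
\end{equation}

Let $\phi$ be a H\"older function. Since
$|\cl^{pn}(\phi\varphi_i)|\le\|\phi\|_\infty\varphi_i$ and the supports are
disjoint, we have $\Pi(\phi\varphi_i)=(\int\phi\varphi_i\,dm)\,\varphi_i$. The
mollification of $\phi\varphi_i$ at a small scale $\eta$ belongs to $\Lip_0$ and
has Lipschitz constant $O(\eta^{-d-1})$. Because $\|\varphi_i\|_*$ is finite,
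its distance to $\phi\varphi_i$ in $L^1$ is $O(\eta^\alpha)$, where $\alpha>0$
depends only on the H\"older exponent. Taking $\eta=e^{-\lambda pn/(2d+2)}$ in
\eqref{e.rate}, we see that $\cl^{pn}(\phi\varphi_i)$ converges exponentially
fast in $L^1$. This is exponential decay of correlations for
$(f^p,\varphi_im)$.

The averages of the measures $\varphi_im$ over the cycles of the permutation are
therefore ergodic for $f$. Every invariant density is fixed by $\Pi$, so there
are no other ergodic absolutely continuous invariant probability measures. Let
$E$ be the complement of their basins. It is invariant under $f$, and null for
all of them by Birkhoff's theorem. Hence
\[
 m(E)=\int_E\cl^{pn}1_E\,dm\longrightarrow\int_E\Pi1_E\,dm=0.
\]
Together with Proposition~\ref{p.main}, this proves Theorem~\ref{t.main}.

To prove Corollary~\ref{c.density}, let $b_j(t)$ be the proportion of
$\beta\in(0,2^{-j})$ for which $t\notin\Omega_\beta$. By Fubini's theorem, its
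expectation is at most $\exp(-c2^{j/3})$ for large $j$. So $\sum_jb_j(t)$ is
finite for almost every $t$, and in particular $b_j(t)\to0$.

\section{An example with coupled unimodal maps}\label{s.example}

In this section we consider $d\ge2$ copies of the unimodal map
\[
 T(x)=a\Big(\frac12-|x|^{1+\beta}\Big)
\]
placed on a ring, with the diffusive coupling of strength $\gamma$:
\begin{equation}\label{e.cml}
 f(x)^j=(1-\gamma)\,T(x^j)+\frac\gamma2\big(T(x^{j-1})+T(x^{j+1})\big),
 \qquad j\in\ZZ/d\ZZ.
\end{equation}
We assume that $0\le\gamma<1/4$ and that $a$ lies in a compact interval
$J\subset(1/(1-2\gamma),2)$.

\subsubsection*{The lattice is a folded map}
The map \eqref{e.cml} is associated with an affine map $F$ which sends $[0,1]^d$
into $[-a/2,a/2]^d$. The coupling matrix is symmetric, with eigenvalues at least
$1-2\gamma$. Hence
\[
 \|DG\|\le\frac1{a(1-2\gamma)}<1.
\]
Replacing $G$ by $G_t$ as in \eqref{e.family} amounts to keeping the local map
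$T$ and making a $C^r$-small change in the coupling.

\subsubsection*{Stochastic behavior for most parameters}
Theorems~\ref{t.main}, \ref{t.hyp} and~\ref{t.rec} apply. The constants $\rho$,
$R$, $n_0$, $c$ and $\beta_0$ can be chosen uniformly for $a\in J$. Fix
$\beta<\beta_0$ and put $\theta=\exp(-c\beta^{-1/3}/2)$. By Fubini's theorem and
Markov's inequality, for a set of $t$ of probability at least $1-\theta$, the
conclusions of these theorems hold for all $a$ outside a subset of $J$ of
relative measure at most $\theta$. In particular, for those values of $a$ the
perturbed lattice has $d$ positive Lyapunov exponents at Lebesgue almost every
point.

\subsubsection*{Existence of sinks}
Some parameters do have to be excluded. The diagonal is invariant under
\eqref{e.cml}, and the dynamics on it is $T$. Since $Df(0)=0$, the lattice has a
periodic sink whenever $0$ is periodic for $T$.

This happens in any given subinterval of $J$, for all small $\beta>0$. Indeed,
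for $\beta=0$ the map $T$ is a tent map with topological entropy $\log a$. So we
can find two values of $a$ in the subinterval for which the critical point is
not periodic and whose kneading sequences differ. They still differ for small
$\beta$. By continuity, some iterate of the critical point vanishes at an
intermediate value of $a$. The resulting sink persists under small changes of
$a$ and of the coupling, and items (1) and (3) of Theorem~\ref{t.main} fail on
this open set of maps.

\end{document}
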